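\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
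\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Projected Gromov-Witten varieties with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the genus zero stable maps to a cominuscule variety that send two marked points to opposite Schubert varieties. Record the stabilized domain and the images of $n$ further marked points. Over the locus where the stabilized domain is smooth, or is a chain joining the first two points, we prove that the resulting map is cohomologically trivial, that its general fibers are rational, and that its image has rational singularities. This extends a theorem of Buch, Chaput, Mihalcea, and Perrin from $n=1$ to all $n$. The hypotheses are sharp: among flag varieties, the statement for smooth curves characterizes cominuscule varieties, and the statement for all stable curves characterizes projective spaces. We also prove a version for arbitrary flag varieties, in which points are replaced by weighted jets.
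\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X=G/P$ be a flag variety of a simple complex group $G$, and fix opposite Schubert varieties $X_u$ and $X^v$, an effective degree $d\in H_2(X;\Z)$, and an integer $n\geq1$. We label the marked points of the Kontsevich space $\Mb_{0,n+2}(X,d)$ as $p_0,p_\infty,z_1,\dots,z_n$. The stable maps that send $p_0$ to $X_u$ and $p_\infty$ to $X^v$ form a Gromov-Witten variety $M_{d,n}(X_u,X^v)$. Stabilizing the domain and evaluating at $z_1,\dots,z_n$ gives a map
\begin{equation}\label{eqn:phi}
\Phi: M_{d,n}(X_u,X^v)\longrightarrow \Gamma_{d,n}(X_u,X^v)\subset \Mb_{0,n+2}\times X^n ,
\end{equation}
whose image we call an \emph{$n$-pointed projected Gromov-Witten variety}. Over a smooth curve, the image describes which interpolation problems $f(z_i)=x_i$ can be solved by a stable map, and the fibers of $\Phi$ are the spaces of solutions.

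When $n=1$ the space $\Mb_{0,3}$ is a point, and the image is a subvariety of $X$. For cominuscule $X$, Buch, Chaput, Mihalcea, and Perrin \cite{BCMP} proved that this subvariety is a projected Richardson variety, so that it has rational singularities, and that $\Phi$ is cohomologically trivial. This built on work of Knutson, Lam, and Speyer for Grassmannians \cite{KLS}. The proof uses the `quantum equals classical' construction and the rationality of the space of curves through three points \cite{BM,CP}, and it treats the Cayley plane separately. Later results for $n=1$ include a description of the general fibers for cominuscule varieties \cite{BCMPpos}, their rational connectedness for $\IG(2,2r)$ \cite{BPX}, and a description of the image in minimal degree for complete flags of type A \cite{GGG}. Degrees of lines are studied in \cite{LM}, and with any number of marked points in \cite{BCX}.

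Our main result, Theorem~\ref{thm:main}, extends the theorem of \cite{BCMP} to every $n$, in all degrees and with a uniform proof. Let $U\subset\Mb_{0,n+2}$ be the open set of curves in which every node separates $p_0$ from $p_\infty$. If $X$ is cominuscule, then over $U$ the image of $\Phi$ has rational singularities and $\Phi$ is cohomologically trivial with rational general fibers. Cohomological triviality also holds over each individual curve $C\in U$. Consequently, if $\Gamma_C\subset X^n$ is the fiber of the image over $C$, then the $K$-theoretic Gromov-Witten invariants with fixed domain $C$ are given by
\begin{equation}\label{eqn:gw}
I^C_d([\cO_{X_u}],[\cO_{X^v}],\alpha_1,\dots,\alpha_n)=\chi_{X^n}\big([\cO_{\Gamma_C}]\cdot(\alpha_1\boxtimes\dots\boxtimes\alpha_n)\big),
\end{equation}
and they have alternating signs in the dual Schubert basis (Corollary~\ref{cor:K}).

One would like to remove both the restriction on $X$ and the restriction to $U$. Theorem~\ref{thm:sharp} determines when this is possible. If $X$ is not isomorphic to a cominuscule variety, then $\Phi$ can be generically finite of arbitrarily large degree. If $X$ is cominuscule, then the result holds over all of $\Mb_{0,n+2}$ for all $n$ exactly when $X$ is a projective space. Moreover, for quadrics of large dimension it fails over every curve outside $U$. On the other hand, for an arbitrary flag variety and a smooth domain, the image has rational singularities and the general fibers are rational once the values $f(z_i)$ are replaced by suitable weighted jets (Theorem~\ref{thm:jets}).

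The proof regards a point of $X^n$ as a Hecke modification of the trivial $G$-bundle at $z_1,\dots,z_n$. The image of $\Phi$ then becomes the closure of a locus where the modified bundle, with its flags at $p_0$ and $p_\infty$, has a fixed isomorphism type. Several ideas behind this are not new. For $n=1$, projected Richardson varieties were related to the affine Weyl group in \cite{KLS,HL}. Modifications of bundles were applied to quantum cohomology by Belkale \cite{Bel}. Sections of flag bundles parametrized by the affine Grassmannian appear in Chow's proof of the Peterson--Lam--Shimozono theorem \cite{Chow}; see also \cite{HY} for affine models of quantum products in minimal degree. We study singularities with an induction of Brion \cite{Bmf}, to which we add a step that shortens the chain. We prove rationality with a version of Deodhar's decomposition \cite{Deo}.

Section~\ref{sec:ctriv} contains two criteria for cohomological triviality and rational singularities. Section~\ref{sec:bun} constructs the varieties that replace projected Richardson varieties when $n>1$. Our results are stated in Section~\ref{sec:main}, and the main theorem is proved in Section~\ref{sec:proof}. Sections~\ref{sec:point} and~\ref{sec:tails} show that its hypotheses are sharp.

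\section{Cohomological triviality and rational singularities}\label{sec:ctriv}

We work over $\C$. A morphism $f:Y\to Z$ is \emph{cohomologically trivial} if $Rf_*\cO_Y=\cO_Z$. Rational varieties are understood to be irreducible. The following criterion is a consequence of a theorem of Koll\'ar \cite{Kol}.

\begin{prop}\label{prop:kollar}
Let $f:Y\to Z$ be a surjective projective morphism of irreducible quasi-projective varieties with rational singularities. If the general fibers of $f$ are rational, then $f$ is cohomologically trivial.
\end{prop}

\begin{proof}
For projective varieties this is \cite[Thm.~3.1]{BM}. In general, lift $f$ to a map $f':Y'\to Z'$ of resolutions, and extend $f'$ to non-singular projective compactifications. Since $f'$ is proper, $Y'$ is the full preimage of $Z'$, so $f'$ is cohomologically trivial. The two resolutions are cohomologically trivial as well, hence so is $f$.
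\end{proof}

Let $Y$ be a reduced variety and $\nu:\wt Y\to Y$ a resolution. We write $N(Y)$ for the support of the cone of $\cO_Y\to R\nu_*\cO_{\wt Y}$. This is the closed set where $Y$ fails to have rational singularities, and it contains the non-normal locus. Its formation commutes with smooth pullback, so it is also defined for reduced algebraic stacks locally of finite type. The next lemma is the inductive step of Brion's method \cite{Bmf}.

\begin{lemma}\label{lemma:brion}
Let $\pi:V\to V'$ be a $\P^1$-bundle and $Y\subset V$ a reduced closed subvariety. Assume that $Y\to\pi(Y)$ is birational and that $\pi(Y)$ has rational singularities. Then $N(Y)$ is a union of fibers of $\pi$.
\end{lemma}

\begin{proof}
We have $\pi_*\cO_Y=\cO_{\pi(Y)}$ because $\pi(Y)$ is normal. Since the fibers of $\pi$ are curves, $R^1\pi_*\cO_Y$ is a quotient of $R^1\pi_*\cO_V=0$. Thus $R\pi_*\cO_Y=\cO_{\pi(Y)}$. Since $\pi\nu$ is a resolution of $\pi(Y)$, the cone $\cK$ of $\cO_Y\to R\nu_*\cO_{\wt Y}$ satisfies $R\pi_*\cK=0$. If $N(Y)\cap\pi^{-1}(y)$ is finite, then $N(Y)$ is finite over a neighborhood of $y$. On this neighborhood $\pi_*\cH^i(\cK)=R^i\pi_*\cK=0$ for all $i$, which forces $N(Y)\cap\pi^{-1}(y)=\emptyset$.
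\end{proof}

\section{Flagged bundles on chains}\label{sec:bun}

We take $G$ to be adjoint and fix a maximal torus and a Borel subgroup with $T\subset B\subset P$. Let $B^-$ be the opposite Borel subgroup and $U_P$ the unipotent radical of $P$. Let $R\supset R^+\supset\Delta$ be the roots, positive roots, and simple roots, and let $R_P\supset\Delta_P$ be the roots and simple roots of the Levi subgroup of $P$. The Weyl groups are $W$ and $W_P$, and $W^P$ is the set of minimal coset representatives. We set $X_u=\overline{Bu.P}$ and $X^v=\overline{B^-v.P}$. The variety $X$ is \emph{cominuscule} if $\Delta\smallsetminus\Delta_P$ is a single root $\ga$, and $\ga$ has coefficient one in the highest root $\theta$. A \emph{projected Richardson variety} is the image in $X$ of a non-empty intersection of opposite Schubert varieties in $G/B$.

Let $I\subset G[[t]]$ and $I^-\subset G[t^{-1}]$ be the preimages of $B$ and $B^-$ under evaluation at $0$ and $\infty$. Let $\wt W$ be the extended affine Weyl group, with length function $\ell$. Its subgroup $\Omega$ of length zero elements normalizes $I$. Each affine simple reflection $s$ defines a parahoric subgroup $I_s$ with $I_s/I\cong\P^1$. These subgroups generate $G((t))$ together with $\Omega$.

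A \emph{chain} is a connected nodal projective curve $C$ of genus zero, with two distinct non-singular points $p_0$ and $p_\infty$ that are separated by every node. A \emph{flagged bundle} on $C$ is a $G$-bundle $E$ together with a point of $E/B$ over each of $p_0$ and $p_\infty$. Let $\cB$ be the stack of chains with a flagged bundle, and let $\cB_0$ be the stack of flagged bundles on the fixed curve $(\P^1,0,\infty)$. Both are smooth algebraic stacks, and $\cB_0\to\cB$ is a $\C^*$-torsor over the dense open substack where the chain is smooth.

A \emph{modification} of a flagged bundle $E$ at $p_0$ is a flagged bundle with an isomorphism to $E$ away from $p_0$. A trivialization of $E$ on the punctured formal disc at $p_0$ identifies the modifications with $G((t))/I$. We call the subsets $gI_s/I$ the \emph{$s$-lines}. Let $E_1$ be the trivial bundle on $\P^1$ with flags $B$ at $0$ and $B^-$ at $\infty$. For $w\in\wt W$ let $E_w$ be its modification $wI$, and let $b_w\in\cB$ be the corresponding point. We use the following standard consequences of uniformization and the Birkhoff decomposition $G((t))=\coprod_w I^-wI$; see \cite{Fal,Hei}.

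\begin{itemize}
\item[(B1)] Every flagged bundle on $\P^1$ is isomorphic to exactly one $E_w$. The group $\Aut(E_w)=I^-\cap wIw^{-1}$ is connected, and $b_w$ is locally closed of codimension $\ell(w)$.
\item[(B2)] If $\ell(ws)>\ell(w)$, then the $s$-line through $E_w$ contains $E_{ws}$, and a root subgroup of $I^-$ acts simply transitively on the complement of this point. The family of flagged bundles is therefore constant on this complement.
\item[(B3)] Replacing the level structure $I$ at $p_0$ by $I_s$ defines a $\P^1$-bundle $\pi_s:\cB\to\cB_s$ whose fibers are the $s$-lines. The group $\Omega$ acts on $\cB$ by modifications at $p_0$, and $\tau\in\Omega$ sends $b_w$ to $b_{w\tau}$.
\end{itemize}
The constructions in (B3) take place in a formal neighborhood of the non-singular point $p_0$, so they apply to families of chains.

Let $\cB^w\subset\cB$ be the reduced closure of $b_w$. Over smooth curves the next result also follows from \cite{KS}, but we need it along the boundary.

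\begin{prop}\label{prop:ratsing}
The stack $\cB^w$ has rational singularities for every $w\in\wt W$.
\end{prop}

\begin{proof}
We first define a morphism $\beta:\cB\times\A^1\to\cB$. Given a family of chains $\mathcal C\to S$ with a flagged bundle, blow up $\mathcal C\times\A^1$ along $p_0(S)\times\{0\}$, replace $p_0$ by its strict transform, and pull back the bundle and its flags. On $\cB\times\C^*$ the map $\beta$ is the projection. At $0$ it adds a new first component on which the bundle is trivial.

The deformation space of a chain has one coordinate for each node. The old nodes keep their coordinates, and the coordinate of the new node is the coordinate of $\A^1$. Pullback also identifies the infinitesimal deformations of the flagged bundle on the two fixed curves, because contracting the new component is cohomologically trivial. Hence $\beta$ is surjective on first order deformations, so it is smooth. Preimages under smooth maps commute with closures, and we obtain
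\begin{equation}\label{eqn:beta}
\beta^{-1}(\cB^w)=\cB^w\times\A^1 .
\end{equation}

We now use induction on $m=\ell(w)$. If $m=0$, then $\cB^w$ is a connected component of $\cB$. Let $m>0$, and let $Z$ be the union of the sets $N(\cB^w)$ for $\ell(w)=m$. Fix such an element $w$ and an affine simple reflection $s$. If $\ell(ws)>\ell(w)$, then $\cB^w=\pi_s^{-1}\pi_s(\cB^w)$ by (B2), so $N(\cB^w)$ is a union of $s$-lines. If $\ell(ws)<\ell(w)$, then (B2) shows that $\cB^w\to\pi_s(\cB^w)$ is birational and that $\pi_s^{-1}\pi_s(\cB^w)=\cB^{ws}$. Thus $\pi_s(\cB^w)$ has rational singularities by induction. Lemma~\ref{lemma:brion}, applied in smooth charts of $\cB_s$, again shows that $N(\cB^w)$ is a union of $s$-lines. Since $Z$ is also $\Omega$-stable, it is stable under all modifications at $p_0$.

Suppose that $Z\neq\emptyset$, and choose a point of $Z$ whose chain has as few components as possible. If the chain is smooth, then a modification gives $b_1\in Z$. This is impossible, since the open point $b_1$ lies in no $\cB^w$ with $\ell(w)>0$. Otherwise, since $G$-bundles on $\A^1$ are trivial, a modification makes the bundle trivial on the component containing $p_0$. The resulting point of $Z$ has the form $\beta(b,0)$, where the chain of $b$ is shorter. By \eqref{eqn:beta} we have $b\in Z$, a contradiction.
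\end{proof}

Let $\la$ be a dominant coweight orthogonal to $R_P$, and let $J_\la$ be the $G[[t]]$-orbit of $t^{-\la}$ in $G((t))/G[[t]]$. This is a smooth irreducible variety of dimension $\sum_{\alpha\in R^+}\langle\alpha,\la\rangle$. The point $t^{-\la}$ is fixed by $P[[t]]$. A formal arc $g(t).P$ in $X$ therefore determines a point $g(t)t^{-\la}\in J_\la$, which we call its \emph{$\la$-jet}. If $X$ is cominuscule and $\la=\omega_\ga^\vee$ is the corresponding fundamental coweight, then $J_\la=X$, and the $\la$-jet of an arc is its value at $t=0$.

Fix such coweights $\la_1,\dots,\la_n$. Recall that $U\subset\Mb_{0,n+2}$ is the set of stable curves for which $(C,p_0,p_\infty)$ is a chain. For $C\in U$, let $J_C\cong\prod_i J_{\la_i}$ be the variety of modifications of the trivial $G$-bundle at $z_1,\dots,z_n$ that lie in the orbits $J_{\la_i}$. These varieties form a fiber bundle $J\to U$. By equipping the modified bundle with the flags $B$ at $p_0$ and $B^-$ at $p_\infty$, we obtain a map $h:J\to\cB$. For $C=(\P^1,0,\infty,z_1,\dots,z_n)$ we similarly obtain $h_C:J_C\to\cB_0$. Define
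\[
\Pi^w=h^{-1}(\cB^w)\subset J ,
\]
and let $\Pi^w_C$ be its fiber over $C$.

When $X$ is cominuscule, our default choice is $\la_i=\omega_\ga^\vee$ for all $i$, so that $J=U\times X^n$. For example, if $X=\Gr(k,N)$, then $h(C,x_1,\dots,x_n)$ is the projectivized kernel of the evaluation map $\cO_C^N\to\bigoplus_i(\C^N/x_i)_{z_i}$.

\begin{prop}\label{prop:hecke}
The map $h$ is smooth. For smooth $C$, the map $h_C$ is smooth and its non-empty fibers are irreducible. In particular, $\Pi^w$ and $\Pi^w_C$ have rational singularities and codimension $\ell(w)$ when they are non-empty.
\end{prop}

\begin{proof}
Let $\cB_U$ be the stack of curves in $U$ with a flagged bundle. The map $\cB_U\to\cB$ that forgets $z_1,\dots,z_n$ is smooth. Let $\cH$ be the stack of objects of $\cB_U$ together with modifications of the given types at $z_1,\dots,z_n$. The original and the modified bundle define maps $p,p':\cH\to\cB_U$. Both are fiber bundles whose fibers are products of $G[[t]]$-orbits in the affine Grassmannian.

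The trivial bundle with flags $B$ and $B^-$ has no infinitesimal deformations on any chain, since $H^1(C,\cO_C)=0$ and $\fg\to\fg/\fb\oplus\fg/\fb^-$ is surjective. It therefore defines a map $U\to\cB_U$ which is a $T$-torsor over an open substack. The base change of this map along $p$ is a map $J\to\cH$, and $h$ is the composition of the smooth maps $J\to\cH\xrightarrow{p'}\cB_U\to\cB$. The same factorization over a fixed curve shows that $h_C$ is smooth, and that each of its fibers is a $T$-torsor over an open subset of a fiber of $p'$. The last assertion follows from Proposition~\ref{prop:ratsing}.
\end{proof}

The following lemma is a form of the correspondence of \cite{KLS,HL}.

\begin{lemma}\label{lemma:rich}
If $X$ is cominuscule and $n=1$, then every non-empty $\Pi^w\subset X$ is a projected Richardson variety.
\end{lemma}

\begin{proof}
Take $z_1=1$ and $\la=\omega_\ga^\vee$. Every point of $X$ has the form $x=g.P$ with $g\in BaB\cap B^-bB$, where $a\in W^P$ and $b\in W$. After translation by $g^{-1}$, the flagged bundle $h(x)$ is the modification $t^{-\la}$ of the trivial bundle at $z_1$. Its flag at $0$ lies in $Ba^{-1}.B=U_Pa^{-1}.B$, and its flag at $\infty$ lies in $Bb^{-1}.B^-$. The automorphisms of the modified $G$-bundle include the constant group $B$ and the maps $z\mapsto\exp(\xi/(z-1))$ for $\xi\in\Lie(U_P)$. We use $B$ to move the flag at $\infty$ to $b^{-1}.B^-$. We then use the other maps, which are trivial at $\infty$, to move the flag at $0$ to $a^{-1}.B$. Thus $h(x)$ depends only on $(a,b)$, and $h^{-1}(b_w)$ is a finite union of images of open Richardson varieties. It is irreducible by Proposition~\ref{prop:hecke}, so one of these images is dense in $\Pi^w$.
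\end{proof}

\section{Projected Gromov-Witten varieties with $n$ points}\label{sec:main}

We abbreviate the source and image of the map \eqref{eqn:phi} to $M$ and $\Gamma$, and we assume that they are non-empty. By \cite[Cor.~3.1 and Cor.~3.3]{BCMPfin}, the variety $M$ is irreducible and has rational singularities. We write $M_U$ and $\Gamma_U$ for the restrictions to $U$, and $M_C$ and $\Gamma_C$ for the scheme-theoretic fibers over $C\in\Mb_{0,n+2}$.

\begin{thm}\label{thm:main}
Let $X$ be cominuscule, and let $n\geq1$, $d$, $u$, and $v$ be arbitrary.\smallskip

\noindent{\rm(a)} We have $\Gamma_U=\Pi^w$ for some $w\in\wt W$. In particular, $\Gamma_U$ is Cohen-Macaulay with rational singularities.\smallskip

\noindent{\rm(b)} The map $\Phi:M_U\to\Gamma_U$ is cohomologically trivial, and its general fibers are rational.\smallskip

\noindent{\rm(c)} The variety $\Gamma_U$ is flat over $U$. For every $C\in U$, the fiber $\Gamma_C$ is reduced and Cohen-Macaulay, and $M_C\to\Gamma_C$ is cohomologically trivial. For every smooth $C$, the variety $\Gamma_C$ is irreducible with rational singularities, and the general fibers of $M_C\to\Gamma_C$ are rational.
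\end{thm}

By Lemma~\ref{lemma:rich}, the case $n=1$ contains \cite[Thm.~4.1]{BCMP}. The case $n=3$ and $X_u=X^v=X$ recovers the rationality of the space of curves through three points \cite{BM,CP}. Neither result is used in the proof.

We deduce Theorem~\ref{thm:main} from a statement about all flag varieties. Let $H$ be the variety of maps $f:\P^1\to X$ of degree $d$ such that $f(0)\in Bu.P$ and $f(\infty)\in B^-v.P$. Normalize the marked points of a smooth curve by $(p_0,p_\infty,z_1)=(0,\infty,1)$. Kleiman's theorem \cite{Kle} then shows that $H\times{\mathcal M}_{0,n+2}$ is a dense open subset of $M$. In particular $H$ is irreducible, and
\begin{equation}\label{eqn:dimH}
\dim H=\dim X+\textstyle\int_d c_1(T_X)-\codim X_u-\codim X^v .
\end{equation}

\begin{thm}\label{thm:jets}
Let $X=G/P$ be any flag variety, and let $\la_1,\dots,\la_n$ be dominant coweights orthogonal to $R_P$. There exists $w\in\wt W$ with the following property. For every smooth curve $C\in U$, let $j:H\to J_C$ be the map that records the $\la_i$-jet at $z_i$ for each $i$. Then $\overline{j(H)}=\Pi^w_C$, this variety has rational singularities, and the general fibers of $j:H\to\Pi^w_C$ are rational.
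\end{thm}

The next result shows that the hypotheses of Theorem~\ref{thm:main} cannot be weakened.

\begin{thm}\label{thm:sharp}
{\rm(a)} Assume that $X$ is not isomorphic to a cominuscule variety, and let $X_u$ and $X^v$ be points. Then $\Phi$ is generically finite of arbitrarily large degree for suitable $n$ and $d$.\smallskip

\noindent{\rm(b)} If $X$ is a projective space, then $\Gamma$ has rational singularities and $\Phi:M\to\Gamma$ is cohomologically trivial, over all of $\Mb_{0,n+2}$.\smallskip

\noindent{\rm(c)} If $X$ is any other cominuscule variety, then $\Gamma$ is not normal for some $n$, $d$, $u$, $v$.\smallskip

\noindent{\rm(d)} Let $C\in\Mb_{0,n+2}\smallsetminus U$, and let $X$ be a quadric of dimension greater than $2n$. Then for some $d$, $u$, $v$, the variety $\Gamma$ has a non-normal point over $C$.
\end{thm}

Since $M$ is normal, $\Phi$ is not cohomologically trivial in cases (c) and (d).

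Let $\st:\Mb_{0,n+2}(X,d)\to\Mb_{0,n+2}$ be the stabilization map. For classes $\alpha_i\in K(X)$, the invariants with fixed domain $C$ are defined by
\[
I_d^C(\alpha_0,\alpha_\infty,\alpha_1,\dots,\alpha_n)=\chi\big(\st^{-1}(C),\ \textstyle\prod_i\ev_i^*\alpha_i\big).
\]
Write $\cO_u=[\cO_{X_u}]$ and $\cO^v=[\cO_{X^v}]$, and let $\{\cO_a^\vee\}$ be the basis of $K(X)$ dual to $\{\cO^a\}$ under the Euler characteristic pairing.

\begin{cor}\label{cor:K}
Let $X$ be cominuscule and $C\in U$. Then \eqref{eqn:gw} holds, and for all $a_1,\dots,a_n\in W^P$ we have
\[
(-1)^{\ell(a_1)+\dots+\ell(a_n)-\codim\Gamma_C}\ I^C_d(\cO_u,\cO^v,\cO_{a_1}^\vee,\dots,\cO_{a_n}^\vee)\ \geq\ 0 .
\]
\end{cor}

\begin{proof}
By homological transversality \cite{Sie}, the class $\ev_0^*\cO_u\cdot\ev_\infty^*\cO^v$ on $\st^{-1}(C)$ equals $[\cO_{M_C}]$. The identity \eqref{eqn:gw} now follows from Theorem~\ref{thm:main}(c) and the projection formula. It identifies the displayed invariants with the coefficients of $[\cO_{\Gamma_C}]$ in the Schubert basis of $K(X^n)$. By flatness we may assume that $C$ is smooth. Brion's theorem \cite{Bpos} says that these coefficients alternate for any irreducible subvariety with rational singularities.
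\end{proof}

\section{Modifications of sections}\label{sec:proof}

Let $X=G/P$ be any flag variety and $E$ a flagged bundle on $\P^1$. A section $\sigma$ of $E/P$ is the same as a reduction of $E$ to $P$. Its \emph{position} $c$ consists of the degree of this $P$-bundle in $\pi_1(P)$, together with the relative positions of $\sigma(0)$ and $\sigma(\infty)$ to the two flags. The sections of position $c$ form a quasi-projective scheme $\Sec_c(E)$. Let $T_\sigma$ be the pullback of the relative tangent bundle of $E/P$, that is, the bundle with fiber $\fg/\fp$ associated to $\sigma$.

Let $\cS_c$ be the stack of pairs $(E,\sigma)$ of position $c$. The stack of $P$-bundles of a given degree is smooth and connected (see \cite{DS}), and $\cS_c$ is a bundle over it whose fiber is a product of two $P$-orbits in $G/B$. Hence $\cS_c$ is smooth and irreducible. If the relative positions in $c$ are those of the cells $Bu.P$ and $B^-v.P$, then the same description gives
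\begin{equation}\label{eqn:dimS}
\dim\cS_c-\dim\cB_0=\chi(T_\sigma)-\codim X_u-\codim X^v .
\end{equation}

\begin{prop}\label{prop:sec}
For each position $c$ there exists $w\in\wt W$ such that $E\cong E_w$ on a dense open substack of $\cS_c$. The variety $\Sec_c(E_w)$ is irreducible and rational.
\end{prop}

\begin{proof}
By (B1), the isomorphism type of $E$ divides $\cS_c$ into countably many locally closed substacks. One of them is dense, hence open and irreducible. If it corresponds to $w$, then $\Sec_c(E_w)$ is a torsor over it for the connected group $\Aut(E_w)$. It follows that $\Sec_c(E_w)$ is smooth and irreducible. We will cut it into finitely many pieces of the form $(\C^*)^a\times\A^b$.

\emph{Positions of modifications.} Let $(E,\sigma)$ be any pair whose relative position at $\infty$ is the one in $c$. A \emph{framing} is a trivialization of the $P$-bundle $\sigma$ on the punctured disc at $0$, such that the resulting extension of $\sigma|_{\P^1\smallsetminus0}$ to $\P^1$ has the degree specified by $c$. Framings form a torsor for the kernel $P((t))^0$ of the degree map $P((t))\to\pi_1(P)$. A framing identifies the modifications of $E$ at $0$ with $G((t))/I$, and $\sigma$ extends uniquely to a section for each modification.

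Write $g\in G((t))$ as $g=pk$ with $p\in P((t))$ and $k\in G[[t]]$. In the modification $gI$, the degree of $\sigma$ is the degree in $c$ shifted by the degree of $p$, and the relative position at $0$ is given by the $P$-orbit of $k(0).B$. The position is therefore a function $c(gI)$ of $gI$ alone, and the level sets of this function are the $P((t))^0$-orbits. Choose $y\in W$ such that $c(yI)=c$.

\emph{A gallery.} Since $\Sec_c(E_w)$ has finite type, we can choose $N>0$ such that $H^0(T_\sigma(-N))=0$ for all $\sigma\in\Sec_c(E_w)$. Choose $\mu$ in the coroot lattice, orthogonal to $R_P$, with $\langle\alpha,\mu\rangle\geq N$ for all $\alpha\in R^+\smallsetminus R_P$. Let $y^{-1}t^{-\mu}y=s_1\cdots s_m$ be a reduced expression, and set $y_i=ys_1\cdots s_i$ and $c_i=c(y_iI)$. Thus $c_0=c$ and $y_m=t^{-\mu}y$.

Consider the affine root obtained by applying $y_{i-1}$ to the simple root of $s_i$, and let $\alpha\in R$ be its finite part. Since the expression is reduced, its root subgroup fixes $yI$ but not $t^{-\mu}yI$. This forces $\langle\alpha,\mu\rangle<0$. The opposite root subgroup is therefore contained in $U_P((t))\subset P((t))^0$. Its orbit through $y_{i-1}I$ is the complement of $y_iI$ in the $s_i$-line through these two points. Moreover, $c_i\neq c_{i-1}$ because $s_\alpha\notin W_P$. By choosing suitable framings we deduce the following.
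\begin{itemize}
\item[$(*)$] If a section has position $c_{i-1}$ or $c_i$ at some point of an $s_i$-line of flagged bundles, then it has position $c_i$ at exactly one point of this line, and position $c_{i-1}$ at all other points.
\end{itemize}

\emph{The decomposition.} Let $E$ be any flagged bundle on $\P^1$, and let $L$ be the $s_i$-line through $E$. By $(*)$ we have a bijection
\[
\Sec_{c_{i-1}}(E)\ \longleftrightarrow\ \{(E',\sigma')\mid E'\in L\smallsetminus\{E\},\ \sigma'\in\Sec_{c_i}(E')\} .
\]
Its graph is closed, as it is defined by equality of the two sections away from $0$. By (B2), either the family of bundles is constant on $L\smallsetminus\{E\}\cong\A^1$, or it is constant on the complement $\C^*$ of one point. Iterating, we obtain a bijection with constructible graph between $\Sec_c(E_w)$ and a finite disjoint union of sets
\[
(\C^*)^a\times\A^b\times\Sec_{c_m}(E'') .
\]

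Let $\sigma''\in\Sec_{c_m}(E'')$ for one of the bundles $E''$ that occur. It arises from some $\sigma\in\Sec_c(E_w)$. Frame $(E_w,\sigma)$ so that $E_w$ is the point $yI$. The successive modifications selected by $(*)$ are then $y_1I,\dots,y_mI$, so $(E'',\sigma'')$ is isomorphic to the modification $t^{-\mu}yI$. Hence $T_{\sigma''}$ is obtained from $T_\sigma$ by replacing the lattice $(\fg/\fp)[[t]]$ at $0$ with
\[
t^{-\mu}.(\fg/\fp)[[t]]\ \subset\ t^N(\fg/\fp)[[t]] .
\]
It follows that $H^0(T_{\sigma''})=0$. All tangent spaces of $\Sec_{c_m}(E'')$ therefore vanish, so this scheme is finite.

We have shown that $\Sec_c(E_w)$ is in constructible bijection with a finite disjoint union of varieties $(\C^*)^a\times\A^b$. One of the pieces is dense. In characteristic zero the bijection restricts to a birational map on this piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Let $f\in H$, and write $f=g_i(t).P$ near $z_i$. The bundle $E=h_C(j(f))$ has the local trivialization $g_i(t)t^{-\la_i}$ at $z_i$, in which $f$ is the constant section $1.P$. Thus $f$ extends to a section $\sigma_f$ of $E/P$, and this construction works in families. The relative positions at $0$ and $\infty$ are unchanged, and the degree is shifted by the degrees of the elements $t^{-\la_i}$. So the position $c$ of $\sigma_f$ depends neither on $f$ nor on $C$. Let $w$ be the element given by Proposition~\ref{prop:sec}. Notice that $T_{\sigma_f}$ is a subsheaf of $f^*T_X$ of colength
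\begin{equation}\label{eqn:colength}
\sum_{i=1}^n\ \sum_{\alpha\in R^+\smallsetminus R_P}\langle\alpha,\la_i\rangle=\dim J_C .
\end{equation}

Consider the scheme
\[
H'=J_C\times_{\cB_0}\cS_c=\{(x,\sigma)\mid x\in J_C,\ \sigma\in\Sec_c(h_C(x))\} .
\]
By Proposition~\ref{prop:hecke}, the map $H'\to\cS_c$ is smooth and its non-empty fibers are irreducible. Hence $H'$ is smooth and irreducible. From \eqref{eqn:dimH}, \eqref{eqn:dimS}, and \eqref{eqn:colength} we obtain $\dim H'=\dim H$. The morphism $H\to H'$ given by $f\mapsto(j(f),\sigma_f)$ is injective, so it is an open embedding by Zariski's main theorem.

The locus in $H'$ where $h_C(x)\cong E_w$ is open and dense. It maps onto $J_C\cap h^{-1}(b_w)$, and all its fibers are isomorphic to $\Sec_c(E_w)$. Since $h_C$ is smooth, the closure of $J_C\cap h^{-1}(b_w)$ is $\Pi^w_C$. This gives $\overline{j(H)}=\Pi_C^w$, which has rational singularities by Proposition~\ref{prop:hecke}. Finally, the fiber of $j$ over any point of $j(H)\cap h^{-1}(b_w)$ is a non-empty open subset of the rational variety $\Sec_c(E_w)$.
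\end{proof}

\begin{lemma}\label{lemma:flat}
The map $M\to\Mb_{0,n+2}$ is flat with reduced fibers. If $C$ is smooth, then $H$ is dense in $M_C$.
\end{lemma}

\begin{proof}
Since $X$ is convex, the stack of stable maps is smooth over the stack of prestable pointed curves, of relative dimension $e=\dim X+\int_dc_1(T_X)$. The maps in $\st^{-1}(C)$ whose domains have $k$ more nodes than $C$ therefore form a locus of dimension at most $e-k$. The open locus where $k=0$ is smooth, and its points have no automorphisms. These loci are $G$-stable, and a general pair of translates of $X_u$ and $X^v$ is a $G$-translate of $(X_u,X^v)$. Kleiman's theorem now shows that $M_C$ has pure dimension $\dim H$, and that it is generically smooth. It also shows that the maps with domain $C$ that send $p_0$ and $p_\infty$ to the open cells are dense in $M_C$. Since $M$ is Cohen-Macaulay and the base is smooth, the map is flat. Its fibers are Cohen-Macaulay and generically reduced, hence reduced.
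\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:jets} with $\la_i=\omega_\ga^\vee$, so that $j$ is the evaluation map to $X^n$. By Lemma~\ref{lemma:flat}, the sets $\Gamma_U$ and $\Pi^w$ agree over the smooth curves. Each is the closure of this common part, because $\Gamma_U$ is irreducible and $h$ is smooth. Both are reduced, so $\Gamma_U=\Pi^w$. Part (a) now follows from Proposition~\ref{prop:hecke}.

Every component of a general fiber of $\Phi$ meets the dense open subset $H\times{\mathcal M}_{0,n+2}$. The general fibers are therefore rational, by the last sentence of the proof of Theorem~\ref{thm:jets}. Part (b) follows from Proposition~\ref{prop:kollar}. For smooth $C$ we have $\Gamma_C=\Pi_C^w$, and the same reasoning gives the last sentence of (c).

Let $C\in U$ be arbitrary, with residue field $k(C)$. By (b) and the flatness of $M_U$ over $U$, we have
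\[
R\Phi_*\cO_{M_C}=\cO_{\Gamma_U}\otimes^L_{\cO_U}k(C) .
\]
The left side lives in non-negative degrees and the right side in non-positive degrees, so both are equal to $\cO_{\Gamma_C}$. Thus $\Gamma_U$ is flat over $U$, and $M_C\to\Gamma_C$ is cohomologically trivial. The fiber $\Gamma_C$ is reduced because $M_C$ is reduced, and it is Cohen-Macaulay by (a) and flatness.
\end{proof}

\begin{remark}
This proof uses only that the coweights $\la_i$ are minuscule. Theorem~\ref{thm:main} therefore holds for any flag variety $X$, provided that evaluation at each $z_i$ is followed by a projection $X\to G/P_i$ to a cominuscule variety. For example, on a partial flag variety of type A one may record one subspace of the flag at each marked point.
\end{remark}

\section{The powers of a point}\label{sec:point}

Let $X$ be any flag variety. Given Schubert classes $\sigma_1,\dots,\sigma_k\in H^*(X)$ with $k\geq3$, let $\langle\sigma_1,\dots,\sigma_k\rangle_d$ be the coefficient of $q^d\,\pt$ in the product $\sigma_1\star\dots\star\sigma_k$ in the small quantum ring $\QH(X)$. This is the number of maps $\P^1\to X$ of degree $d$ that send $k$ fixed general points to general translates of the corresponding Schubert varieties \cite[\S10]{FP}. Let $A_\sigma$ be the matrix of multiplication by $\sigma$ in the Schubert basis, after all quantum parameters are set to $1$. The use of Perron--Frobenius theory in the next lemma follows an idea of Rietsch \cite{Rie}.

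\begin{lemma}\label{lemma:PF}
Let $\sigma$ be a Schubert class. If $A_\sigma$ is not a permutation matrix, then the numbers $\langle\pt,\sigma,\dots,\sigma\rangle_d$ are unbounded as $d$ and the number of entries vary.
\end{lemma}

\begin{proof}
The matrix $A=A_\sigma$ is non-zero and has non-negative integer entries. Quantum products of Schubert classes never vanish \cite{FW}, so the sum $S$ of the matrices of all Schubert classes has positive entries. Let $l$ and $r$ be its positive left and right eigenvectors. Since $A$ commutes with $S$, we have $Ar=\kappa r$ and $lA=\kappa l$ for some $\kappa>0$. In the directed graph with edge weights $l_iA_{ij}r_j$, the incoming and outgoing weights agree at each vertex. Every edge therefore lies on a cycle. Thus $A$ is a direct sum of irreducible blocks, each of spectral radius $\kappa$.

Each block dominates the adjacency matrix of a cycle. Hence $\kappa\geq1$, and equality forces each block to be such a matrix. By assumption we must have $\kappa>1$. Every diagonal entry of $A^k$ then grows exponentially along a sequence of exponents $k$. The entry indexed by $\pt$ is $\sum_d\langle\pt,\sigma,\dots,\sigma\rangle_d$, with $k$ copies of $\sigma$. Only degrees with $\int_dc_1(T_X)=k\codim\sigma$ contribute, and the number of these is bounded by a polynomial in $k$.
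\end{proof}

Let $X_u$ and $X^v$ be points. If the number $\langle\pt,\dots,\pt\rangle_d$ with $n+2$ entries is non-zero, then $\Phi$ is generically finite of this degree. These numbers are the genus zero Tevelev degrees of $X$ \cite{BP}. For cominuscule $X$, Theorem~\ref{thm:main} and Lemma~\ref{lemma:PF} recover the known fact \cite{CMP} that $A_\pt$ is a permutation matrix. Theorem~\ref{thm:sharp}(a) follows from Lemma~\ref{lemma:PF} and the converse of this fact.

\begin{prop}
If $A_\pt$ is a permutation matrix, then $X$ is isomorphic to a cominuscule variety.
\end{prop}

\begin{proof}
Let $\ga\in\Delta\smallsetminus\Delta_P$, and let $D=[X^{s_\ga}]$. The quantum Chevalley formula \cite{FW} gives, at $q=1$,
\begin{equation}\label{eqn:chev}
D\star\pt=\sum_\alpha\langle\omega_\ga,\alpha^\vee\rangle\,[X_{s_\alpha}] .
\end{equation}
The sum is over the roots $\alpha\in R^+\smallsetminus R_P$ for which $1+\dim X_{s_\alpha}=\sum_{\beta\in R^+\smallsetminus R_P}\langle\beta,\alpha^\vee\rangle$. Here $\dim X_{s_\alpha}$ is the number of roots $\beta\in R^+\smallsetminus R_P$ with $s_\alpha\beta<0$. The root $\theta$ occurs in the sum, because $\langle\beta,\theta^\vee\rangle\in\{0,1\}$ for all positive roots $\beta\neq\theta$. So does the highest root $\theta'$ of the connected component of $\Delta_P\cup\{\ga\}$ containing $\ga$. Indeed, the roots $\beta$ outside this subsystem are permuted by $s_{\theta'}$, so together they contribute to neither side.

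By hypothesis, the coefficients in \eqref{eqn:chev} add up to one. Hence $\theta'=\theta$, which means that $P$ is maximal, and $\langle\omega_\ga,\theta^\vee\rangle=1$. If $\ga$ is long, then $X$ is cominuscule. If $\ga$ is short, then $X$ is one of
\[
\P^{2r-1},\quad \OG(r,2r+1),\quad Q^5,\quad F_4/P_4,\quad \IG(k,2r)\ \text{ with }2\leq k\leq r-1 .
\]
The first three are isomorphic to cominuscule varieties, so we must exclude the last two.

The variety $F_4/P_4$ has dimension $15$ and index $11$, and it has $24$ Schubert classes. At $q=1$ its quantum ring is graded by $\Z/11\Z$. An invertible element of degree $15$ would make all eleven graded pieces isomorphic, but $11$ does not divide $24$.

For $\IG(k,2r)$, the Chevalley formula shows that $D\star D$ is a sum of two distinct Schubert classes. The same must then hold for $D\star D\star\pt=D\star[X_{s_\theta}]$. In standard coordinates we have $s_\theta\omega_\ga=-e_1+e_2+\dots+e_k$, which pairs to $-2$ with the first simple coroot. Therefore $[X_{s_1s_\theta}]$ has coefficient $2$ in the classical product $D\cdot[X_{s_\theta}]$, a contradiction.
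\end{proof}

\section{Curves with tails}\label{sec:tails}

It remains to examine the curves outside $U$. For projective spaces we run Brion's argument for multiplicity-free subvarieties \cite{Bmf} in a family.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:kollar}, it suffices to show that $\Gamma$ has rational singularities. Let $C$ be smooth. The variety $H$ is open in a projective space of polynomial vectors, and evaluation at each $z_i$ is linear. Intersect $\Gamma_C$ with a general product of linear subspaces of complementary dimension. By Kleiman's theorem, the result is a reduced finite subset of $j(H)$. Its preimage in $H$ is open in a linear space, so it has at most one point. Thus $[\Gamma_C]$ is a sum of distinct Schubert classes of $X^n$. Furthermore, $\Gamma\to\Mb_{0,n+2}$ is an open map by Lemma~\ref{lemma:flat}.

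Set $S=\Mb_{0,n+2}$ and $F=(G/B)^n$. Call an irreducible closed subvariety $Y\subset S\times F$ \emph{admissible} if $Y\to S$ is open and the class of its general fiber is a sum of distinct Schubert classes. The preimage of $\Gamma$ is admissible. We show by descending induction on dimension that admissible varieties have rational singularities.

We may assume that $Y\neq S\times F$. Let $\pi$ be the $\P^1$-bundle on $S\times F$ given by a simple root of $G^n$, and set $Y'=\pi^{-1}\pi(Y)$. If $Y'=Y$, then $N(Y)$ is a union of fibers of $\pi$. Otherwise $Y\to\pi(Y)$ is generically finite, say of degree $\delta$, and $\pi^*\pi_*[Y_C]=\delta[Y'_C]$ for general $C\in S$. The operator $\pi^*\pi_*$ annihilates some Schubert classes and sends the others to distinct Schubert classes. Hence $\delta=1$. Since $Y'\to S$ is open, $Y'$ is admissible. By induction and Lemma~\ref{lemma:brion}, $N(Y)$ is again a union of fibers of $\pi$.

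As this holds for every simple root, $N(Y)$ is a union of sets $\{C\}\times F$. But the open map $Y\to S$ has equidimensional fibers, so $Y$ contains no such set.
\end{proof}

Now let $X$ be any cominuscule variety, in its minimal projective embedding. The general fibers of $\Phi$ are connected by Theorem~\ref{thm:main}. By Stein factorization, so is the fiber over every normal point of $\Gamma$. We construct disconnected fibers as follows.

Let $x_1,\dots,x_m\in X$ span a linear space $\Lambda\subset X$ of dimension $m-1\geq1$, and let $z_1,\dots,z_m\in\C$ be distinct. A map $\P^1\to X$ of degree $m-1$ that sends each $z_i$ to $x_i$ has its image in $\Lambda$. After lifting the points $x_i$ to vectors, it has the form
\[
z\ \longmapsto\ \sum_{i=1}^m\frac{c_i\,x_i}{z-z_i}\qquad\text{with all }c_i\neq0 .
\]
Evaluation at $\infty$ identifies the set of these maps with a dense open subset of $\Lambda$.

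Let $C$ be a general stable curve consisting of a main component and $k$ irreducible tails attached to it. Assume that the main component contains $p_0$, $p_\infty$, and $r$ further marked points, and that the $i$-th tail contains $m_i\geq2$ marked points. Choose $x\in X^n$ so that the coordinates belonging to the $i$-th tail span a linear space $\Lambda_i\subset X$ of dimension $m_i-1$. Take general translates of these $k$ configurations, and let the other $r$ coordinates be general. In the fiber $\Phi^{-1}(C,x)$, the maps with domain $C$ and degree $m_i-1$ on the $i$-th tail form an open subset. By the previous paragraph and Kleiman's theorem, when the dimensions match, this subset is finite of cardinality
\begin{equation}\label{eqn:count}
\big\langle[X_u],[X^v],[\Lambda_1],\dots,[\Lambda_k],\pt,\dots,\pt\big\rangle_{d'} ,\qquad d'=d-\textstyle\sum_i(m_i-1),
\end{equation}
with $r$ point classes. If this number is at least $2$, then the fiber is disconnected, so $\Gamma$ is not normal at $(C,x)$.

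\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $D$ be the hyperplane class and $L$ the class of a line. Suppose that $A_L$ is a permutation matrix. Since $D\cdot L=\pt$, we must have $D\star L=\pt$, so $A_D=A_\pt A_L^{-1}$ is a permutation matrix. The quantum power $D^{\star\dim X}$ contains the term $\deg(X)\,\pt$. Hence $\deg(X)=1$, contrary to the assumption that $X$ is not a projective space. Lemma~\ref{lemma:PF} therefore provides a number $\langle\pt,L,\dots,L\rangle_{d'}\geq2$. This is \eqref{eqn:count} when $X_u$ is a point, $X^v=X$, $r=0$, and $m_i=2$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(d)]
The curve $C$ lies in a boundary divisor whose general member has a main component containing $p_0$ and $p_\infty$, and one tail with $m\geq2$ marked points. Let $X_u$ be a line, let $X^v$ have codimension $m$, and set $d=n$. The non-normal locus of $\Gamma$ has closed image in $\Mb_{0,n+2}$, so we may assume that $C$ is general in this divisor.

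Since $2m<\dim X$, we have $[X^v]=D^{\star m}$, where $D$ is the hyperplane class. On a quadric the Chevalley formula gives $D\star\pt=qD$. Thus \eqref{eqn:count}, with $r=n-m$ and $d'=r+1$, is equal to $\langle[X_u],[X^v],[\Lambda_1]\rangle_1$. The linear spaces $X_u$ and $\Lambda_1$ are disjoint, and their span meets $X$ in a reduced quadric $Q$ of dimension $m$. Every line in $X$ that joins them lies in $Q$. Conversely, a general point of $Q$ lies on a unique line joining $X_u$ and $\Lambda_1$, and this line is contained in $X$ because it has three points in $X$. The variety $X^v$ meets $Q$ in two such points, so \eqref{eqn:count} equals $2$.
\end{proof}

\end{document}
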